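# Chow traces of 1-motives over a base scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that extension of scalars of Deligne 1-motives along a primary field extension is fully faithful and has both adjoints, the Chow image and the Chow trace. We extend this to morphisms of connected schemes $f\colon X\to S$, with integral coefficients and with necessary and sufficient conditions. Pullback is fully faithful exactly when $\pi_1(X)\to\pi_1(S)$ is surjective, and has adjoints exactly when this map has open image. We prove this for every $f$, dominant or not, when $S$ is reduced and of finite type over a field of characteristic zero. We also prove it for torsion-free $f$ over a class of normal bases that we characterize; it contains all fields, all Dedekind schemes and all smooth $\mathbb Z$-schemes of finite type. In characteristic $p$, over a noetherian base with an ample line bundle, we show that the Chow trace along $\mathbb P^1_S\to S$ exists if and only if $S$ is regular of dimension at most one.

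## 1. Introduction

Connected schemes are nonempty. A *lattice* is a group scheme that is étale locally isomorphic to $\mathbb Z^r$. A *semi-abelian scheme* is an extension of an abelian scheme by a torus. A *1-motive* over $S$ is a homomorphism $[L\to G]$ from a lattice to a semi-abelian scheme [De, 10.1.10]. We write $\mathsf M_1(S)$ for the category of 1-motives; no prime is inverted.

A morphism $f\colon X\to S$ gives a functor $f^*\colon \mathsf M_1(S)\to\mathsf M_1(X)$. A left adjoint of $f^*$ is called a *Chow image*, and a right adjoint a *Chow trace*.

### Previous results

**Theorem (Liu [Li, Theorem 1.2.1]).** *If $K/k$ is a primary field extension, then $\mathsf M_1(k)\to\mathsf M_1(K)$ is fully faithful and has a left and a right adjoint.*

For abelian varieties this is due to Chow [Ch]; see [Co]. Full faithfulness for semi-abelian varieties is due to Yu [Yu]. Over more general bases, the closest results I know are the following.

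* For finite étale $f$, Weil restriction gives both adjoints; see [PL, Appendix A]. With rational coefficients, Pepin Lehalleur [PL] also constructs direct images in a triangulated category of constructible 1-motives. These need not be Deligne 1-motives.
* Let $S$ be a connected normal $\mathbb Q$-scheme or Dedekind scheme, noetherian of finite dimension. Ruimy [Ru], extending Haas, shows that after inverting the residue characteristics, 1-motives with torsion over $S$ form a Serre subcategory of those over its function field.
* Grothendieck's theorem on homomorphisms [Gr] gives the full faithfulness assertion of Theorem A below for abelian schemes.

### New results

For a morphism $f\colon X\to S$ of connected schemes, let $H_f$ be the image of the map of profinite étale fundamental groups $\pi_1(X)\to\pi_1(S)$. We say that $f$ **satisfies the monodromy criterion** if both of the following statements hold.

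1. $f^*$ is fully faithful if and only if $H_f=\pi_1(S)$.
2. $f^*$ has a left adjoint, if and only if it has a right adjoint, if and only if $H_f$ is open in $\pi_1(S)$.

**Theorem A.** *Let $S$ be a connected reduced scheme of finite type over a field of characteristic $0$. Every morphism from a connected scheme to $S$ satisfies the monodromy criterion.*

Here $S$ need not be normal or irreducible, and $f$ need not be dominant, flat or of finite type.

For $S$ integral, call $f$ *torsion-free* if every $\mathcal O_{X,x}$ is a torsion-free $\mathcal O_{S,f(x)}$-module. Flat morphisms are torsion-free, and so are dominant morphisms with integral source.

**Theorem B.** *Let $S$ be a connected normal noetherian scheme with function field $K$. The following are equivalent.*

* (i) *Every torsion-free morphism from a connected scheme to $S$ satisfies the monodromy criterion.*
* (ii) *The functor $\mathsf M_1(S)\to \mathsf M_1(K)$ has an adjoint.*
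* (iii) *For every semi-abelian $S$-scheme $G$, every abelian subvariety of $G_K$ is isomorphic to the generic fibre of an abelian $S$-scheme.*

*They hold if $S$ has the following property:*

$(*)$ *at every point $s$ of codimension $\ge2$ and residue characteristic $p>0$, the ring $\mathcal O_{S,s}$ is regular and $p\notin\mathfrak m_s^p$.*

*In particular they hold if $\dim S\le1$, if $S$ is a $\mathbb Q$-scheme, or if $S$ is smooth over $\mathbb Z$.*

Call $f$ *primary* if it is faithfully flat and quasi-compact with geometrically connected fibres. For field extensions this is the usual notion.

**Theorem C.**

1. *Let $S$ be any connected $\mathbb Q$-scheme. For every primary $f\colon X\to S$, the functor $f^*$ is fully faithful and has both adjoints.*
2. *Let $S$ be a connected noetherian $\mathbb F_p$-scheme with an ample invertible sheaf. The conclusion of (1) holds if and only if $S$ is regular of dimension $\le1$. For every other such $S$, pullback along $\mathbb P^1_S\to S$ has neither adjoint.*

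In all these cases the adjoints preserve lattices, tori, abelian schemes and semi-abelian schemes (Remark 3.4). So we also obtain relative Chow traces of abelian schemes.

Already for $S$ a point, Theorem B strengthens Liu's theorem.

**Corollary D.** *Let $k$ be any field and $X$ any connected $k$-scheme. Let $k'$ be the field of elements of $\Gamma(X,\mathcal O_X)$ that are separable algebraic over $k$. Then $\mathsf M_1(k)\to\mathsf M_1(X)$ is fully faithful if and only if $k'=k$. It has an adjoint, and then both, if and only if $[k':k]<\infty$.*

Indeed, $H_f=\operatorname{Gal}(k_s/k')$. Liu's theorem is the case $X=\operatorname{Spec}K$, $k'=k$.

Theorem A also gives a Lefschetz theorem.

**Corollary E.** *Let $X$ be an effective ample divisor on a normal projective variety $S$ of dimension $\ge2$ over an algebraically closed field of characteristic $0$. Then $\mathsf M_1(S)\to\mathsf M_1(X)$ is fully faithful and has both adjoints.*

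Indeed, the preimage of $X$ in a connected finite étale cover of $S$ is an ample divisor, hence connected.

None of the three hypotheses "reduced", "finite type" and "characteristic $0$" can be dropped from Theorem A. Let $X$ be a closed point of $S$.

* If $S$ is the spectrum of $\mathbb C[t]/(t^2)$ or of $\mathbb C[[t]]$, the 1-motive $[\mathbb Z\to\mathbb G_m]$, $1\mapsto 1+t$, splits over $X$ but not over $S$.
* If $S=\mathbb P^1_{\overline{\mathbb F}_p}$, there is a nonconstant abelian scheme over $S$ [MB].

In each case $\pi_1(S)=1$ and $f^*$ is not fully faithful.

**Method.** Section 3 adapts the minimal-kernel construction of Chow and Liu. It reduces the positive results to descending the image of a morphism $M\to f^*N$ to $S$. Section 4 does this in characteristic $0$. For Theorem A we use Grothendieck's theorem on the abelian part, and Kummer theory with the Lang–Néron theorem on the extension data. Section 5 treats normal bases, where the descended image need not be a subobject of $N$. Section 6 constructs the counterexamples.

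## 2. Preliminaries

Geometric points are algebraically closed. We write $M=[u_M\colon L_M\to G_M]$, and $T_M$, $A_M$ for the toric and abelian parts of $G_M$. A morphism $\varphi$ has components $\varphi_L,\varphi_G,\varphi_T,\varphi_A$. The projection of a semi-abelian scheme to its abelian part is denoted by $\pi$.

A *sub-1-motive* of $[u\colon L\to G]$ consists of a sublattice $L'\subset L$, not necessarily saturated, and a closed semi-abelian subgroup scheme $G'\subset G$ with $u(L')\subset G'$.

We use the following standard facts.

**(S1)** Over any base, abelian algebraic spaces are schemes and dual abelian schemes exist [FC, I.1]. An extension $G$ of $A$ by $T$ is classified by a homomorphism $c_G\colon T^\vee\to A^\vee$, where $T^\vee$ is the character lattice. A homomorphism $G\to G'$ is the same as a pair $(g_T,g_A)$ with
$$c_G\, g_T^\vee=g_A^\vee\, c_{G'}. \tag{2.1}$$
Cartier duality is an anti-autoequivalence of $\mathsf M_1$ that commutes with base change ([De, 10.2], [AB, §1]). Hence $f^*$ has a left adjoint if and only if it has a right adjoint.

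**(S2)** For $g$ finite étale, the Weil restriction $g_*$ is étale locally a finite product. So it preserves 1-motives, and it is both left and right adjoint to $g^*$.

**(S3)** Let $S$ be connected, normal and noetherian, with function field $K$.

* Lattices and tori over $S$ are split by finite étale covers [SGA3, X 5.16]. Hence sublattices and subtori of their generic fibres extend over $S$.
* Abelian $S$-schemes admit polarizations [FC, I.1.10].
* Homomorphisms between the generic fibres of semi-abelian $S$-schemes extend uniquely [FC, I.2.7].

In particular $\mathsf M_1(S)\to\mathsf M_1(K)$ is fully faithful.

**(S4)** One has $H_f=\pi_1(S)$ if and only if connected finite étale covers of $S$ stay connected over $X$ [SGA1, V.6]. In that case, for $F$ finite étale over $S$, every section and every open and closed subscheme of $F_X$ descends uniquely to $S$.

**Lemma 2.1 (rigidity).** *Let $g\colon G\to G_1$ be a homomorphism of semi-abelian schemes over any scheme $Y$, and let $G'\subset G_1$ be a closed semi-abelian subgroup scheme. The set of $y$ with $g(G_y)\subset G'_y$ is open and closed, and over this open subscheme $g$ factors through $G'$.*

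*Proof.* The assertion is local on $Y$ and stable under base change. By noetherian approximation we may assume that $Y$ is noetherian and connected, and that a prime $\ell$ is invertible on $Y$.

Suppose the inclusion holds at one point. The $\ell^n$-torsion subgroups are finite étale, so $g(G[\ell^n])\subset G'[\ell^n]$ over all of $Y$. The flat subschemes $G[\ell^n]$, $n\ge1$, form a schematically dense family in each fibre, hence in $G$ [EGA, 11.10.9]. So $g^{-1}(G')=G$. ∎

The analogue for lattices is clear. Thus over a connected base, the fibre functor at a geometric point is faithful, and two sub-1-motives that agree at one geometric point are equal.

**Lemma 2.2.** *Let $g\colon G\to G_1$ be a homomorphism of semi-abelian schemes over a $\mathbb Q$-scheme. Its fppf image is a closed semi-abelian subgroup scheme of $G_1$, and its cokernel is a semi-abelian scheme.*

*Proof.* Let $T,A$ and $T_1,A_1$ be the toric and abelian parts. The image $g(T)$ is a subtorus of $T_1$. Dividing $G$ by $T$ and $G_1$ by $g(T)$, we may assume $G=A$.

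In characteristic $0$, a homomorphism of abelian schemes has flat kernel. This is [ACW, Theorem A] over a locally noetherian base, and follows in general by approximation. So $Q=\ker(A\to A_1)$ is smooth and proper. It is therefore an extension of a finite étale group by an abelian scheme $Q^0$.

The map $g$ sends $Q$ into the affine scheme $T_1$, so it kills $Q^0$. Locally, the induced map $Q/Q^0\to T_1$ lands in a finite étale group $T_1[n]$. Hence $\ker g$ is smooth and $g(Q)$ is finite étale.

It follows that $A/\ker g$ is an abelian scheme. Its map to $G_1$ is a proper monomorphism, hence a closed immersion. The cokernel is an extension of the abelian scheme $A_1/(A/Q)$ by the torus $T_1/g(Q)$. ∎

**Lemma 2.3.** *Let $\bar s$ be a geometric point of a connected scheme $S$. Assume that $S$ is a $\mathbb Q$-scheme, or that $S$ is normal noetherian and $\bar s$ lies over its generic point. Then a morphism in $\mathsf M_1(S)$ that is an isomorphism at $\bar s$ is an isomorphism.*

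*Proof.* The second case follows from (S3). In the first case, connectedness shows that the morphism is an isomorphism on lattices, on toric parts, and on the $n$-torsion of the abelian parts for every $n$. So the map of abelian parts is an isomorphism on every fibre, hence an isomorphism. ∎

## 3. Reduction to a factorization property

Let $f\colon X\to S$ be a morphism of connected schemes, and fix a geometric point $\bar x$ of $X$. Call a morphism $\psi$ in $\mathsf M_1(X)$ *onto* if $\psi_L$ and $\psi_G$ are surjective at $\bar x$. Consider the following property.

**(F)** Every morphism $\varphi\colon M\to f^*N$ can be written as $f^*(i)\circ\psi$, where $i\colon N'\to N$ is a morphism in $\mathsf M_1(S)$ and $\psi\colon M\to f^*N'$ is onto.

**Proposition 3.1.** *Assume (F), and assume that $(S,f(\bar x))$ is as in Lemma 2.3. Then $f^*$ is fully faithful and has both adjoints. The unit of the left adjunction is onto.*

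*Proof.* Fix $M\in\mathsf M_1(X)$. To an onto morphism $\eta\colon M\to f^*R$ attach the pair
$$(\ker\eta_{L,\bar x},\ \ker\eta_{G,\bar x}).$$
It consists of a saturated sublattice of $L_{M,\bar x}$ and a closed subgroup scheme of $G_{M,\bar x}$. Such pairs satisfy the descending chain condition. Onto morphisms exist, for instance with $R=0$. Choose $\eta$ whose pair is minimal.

Let $\varphi\colon M\to f^*N$ be any morphism. Apply (F) to $(\eta,\varphi)\colon M\to f^*(R\times N)$. This gives an onto morphism $\psi\colon M\to f^*N'$ and morphisms $a\colon N'\to R$, $b\colon N'\to N$ with
$$\eta=f^*(a)\psi,\qquad \varphi=f^*(b)\psi .$$
The kernels of $\psi_{\bar x}$ are contained in those of $\eta_{\bar x}$, so they are equal by minimality. Both morphisms are onto, so $a$ is an isomorphism at $\bar x$. By Lemma 2.3 it is an isomorphism. Thus $\varphi=f^*(ba^{-1})\eta$.

This factorization is unique. Indeed, if $f^*(c)\eta=0$, then $c_{\bar x}=0$, and $c=0$ by rigidity. So $\eta$ is universal and the left adjoint exists. The right adjoint exists by (S1).

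If $M=f^*R$, we may take $\eta=\mathrm{id}$. Its universal property says that $f^*$ is fully faithful. ∎

The "only if" parts of the monodromy criterion always hold.

**Proposition 3.2.** *Let $f$ be any morphism of connected schemes. If $f^*$ is fully faithful, then $H_f=\pi_1(S)$. If $f^*$ has an adjoint, then $H_f$ is open.*

*Proof.* Write $\mathbb Z$ for $[\mathbb Z\to0]$. Let $g\colon S'\to S$ be a connected finite étale Galois cover with group $\Gamma$. Let $d$ be the index of the image of $H_f$ in $\Gamma$. Then $X\times_SS'$ has $d$ connected components, so $\operatorname{Hom}_X(\mathbb Z,f^*g_*\mathbb Z)$ has rank $d$.

If $f^*$ is fully faithful, this group is $\operatorname{Hom}_S(\mathbb Z,g_*\mathbb Z)=\mathbb Z$, so $d=1$.

If $f^*$ has an adjoint, let $R$ be the value of the left adjoint at $\mathbb Z$. The group is then
$$\operatorname{Hom}_S(R,g_*\mathbb Z)=\operatorname{Hom}_{S'}(g^*R,\mathbb Z),$$
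so $d\le\operatorname{rank}L_R$. This bound does not depend on $g$. Since $H_f$ is closed, both assertions follow. ∎

**Remark 3.3.** If $H_f$ is open, then $f=gf'$, where $g\colon S'\to S$ is a connected finite étale cover and $H_{f'}=\pi_1(S')$. By (S2), adjoints of $f'^*$ give adjoints of $f^*$. So for a class of morphisms stable under $f\mapsto f'$, the monodromy criterion follows once the hypotheses of Proposition 3.1 are checked in the case $H_f=\pi_1(S)$.

**Remark 3.4.** A surjection of semi-abelian varieties is surjective on toric parts and on abelian parts. So the left adjoint in Proposition 3.1 preserves each of the conditions $L=0$, $T=0$ and $A=0$. Weil restriction preserves these conditions and Cartier duality permutes them. Hence all the adjoints we construct preserve each of them.

## 4. Characteristic zero

Over a $\mathbb Q$-scheme, the image of $M\to f^*N$ is a sub-1-motive by Lemma 2.2. So (F) follows from:

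**(D)** Every sub-1-motive $P\subset f^*N$ is the pullback of a sub-1-motive of $N$.

### Proof of Theorem C(1)

The morphism $f$ is universally submersive with connected fibres, so $X$ is connected. We prove (D). Write $N=[u\colon L\to G]$, with toric part $T$.

By Lemma 2.1, the two pullbacks of $P$ to $X\times_SX$ agree over an open and closed subscheme containing the diagonal. Every fibre of $X\times_SX\to S$ is connected and meets the diagonal. So the two pullbacks agree everywhere.

Étale locally on $S$ we have $L=\mathbb Z^r$. There $L_P$ is a locally constant function from $X$ to the set of subgroups of $\mathbb Z^r$, and it is constant on the fibres of $f$. By submersiveness it comes from a locally constant function on the base. Thus $L_P$ descends to a sublattice $L'\subset L$. The same argument with characters descends $T_P$ to a subtorus $T'\subset T$.

By faithfully flat descent, $G_P/T_P\subset (G/T')_X$ descends to a closed subgroup of $G/T'$, which is an abelian scheme. Its preimage $G'\subset G$ descends $G_P$. The inclusion $u(L')\subset G'$ can be checked over $X$. This proves (D), and Proposition 3.1 applies. ∎

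### Proof of Theorem A

Let $S$ be connected, reduced and of finite type over a field $k$ of characteristic $0$. We use two classical theorems.

* **Grothendieck [Gr].** Let $A$ be an abelian scheme over a connected normal $k$-scheme of finite type. If an endomorphism of the $\ell$-adic sheaf $T_\ell A$ is induced at one point by an endomorphism of the fibre of $A$, then it is induced by an endomorphism of $A$.
* **Lang–Néron [Co, Theorem 7.1].** Let $K/k$ be a finitely generated regular extension and $A$ an abelian variety over $K$. Let $\tau\colon B_K\to A$ be its $K/k$-trace, which has finite kernel. Then $A(K)/\tau(B(k))$ is finitely generated.

**Lemma 4.1.** *Let $L$ be a lattice and $G$ a semi-abelian scheme over $S$, and let $\bar s$ be a geometric point of $S$. Then*
$$\Sigma=\{v\in\operatorname{Hom}_S(L,G): v_{\bar s}=0\}$$
*is finitely generated.*

*Proof.* First let $S$ be normal. After passing to a connected finite étale cover, $L$ and the toric part of $G$ are split. By left exactness we may assume that $L=\mathbb Z$, and that $G$ is $\mathbb G_m$ or an abelian scheme. Replace $k$ by its algebraic closure in the function field $K$.

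Let $G=\mathbb G_m$. Choose a normal projective compactification of a nonempty affine open of $S$. Then $\mathcal O(S)^\times/k^\times$ embeds in the group of divisors supported on the boundary, so it is finitely generated. Since $\Sigma\cap k^\times=1$, so is $\Sigma$.

Let $G$ be abelian, and let $(B,\tau)$ be the trace of $G_K$. By Poincaré reducibility and (S3), $\tau$ extends over $S$, and there is $\rho\colon G\to B_S$ with $\rho\tau=n$ for some $n\geq1$. If $b\in B(k)$ and $\tau(b)$ vanishes at $\bar s$, then $nb=0$. So $\Sigma\cap\tau(B(k))$ is finite, and Lang–Néron gives the claim.

In general, order the irreducible components $S_1,\dots,S_m$ so that $S_1$ contains $\bar s$ and each later component meets an earlier one. Let $\Sigma_j\subset\Sigma$ be the subgroup of elements vanishing on $S_1,\dots,S_j$, with $\Sigma_0=\Sigma$. Then $\Sigma_m=0$ because $S$ is reduced. Each $\Sigma_{j-1}/\Sigma_j$ embeds in a group of the type already treated, on the normalization of $S_j$. ∎

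By Remark 3.3 we may now **assume $H_f=\pi_1(S)$**. We prove (D) in five steps.

**Step 1. For every lattice $L$ and semi-abelian scheme $G$ over $S$, the map $\operatorname{Hom}_S(L,G)\to\operatorname{Hom}_X(L_X,G_X)$ is injective.**

Let $v$ lie in the kernel and let $n\ge1$. The sheaf of homomorphisms $w\colon L\to G$ with $nw=v$ is a torsor under $\underline{\operatorname{Hom}}(L,G[n])$, so it is finite étale over $S$. Over $X$ it has the section $w=0$. By (S4) this section descends to $S$. So $v=nw$, with $w$ again in the kernel.

Thus the kernel is divisible. It is finitely generated by Lemma 4.1, hence zero.

**Step 2. Sublattices and subtori descend.**

Let $L$ be a lattice over $S$ and $\Lambda\subset L_X$ a sublattice. By (S4), the image of $\Lambda$ in $(L/nL)_X$ descends to a finite étale subgroup of $L/nL$. Let $L_n\subset L$ be its preimage, and put $L'=\bigcap_nL_n$.

On a connected étale $S$-scheme where $L$ is constant, every $L_n$ is constant. So $L'$ is a lattice. Its fibre at $\bar x$ is
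$$\bigcap_n(\Lambda_{\bar x}+nL_{\bar x})=\Lambda_{\bar x}.$$
Hence $L'_X=\Lambda$. For a subtorus, apply this to the saturated lattice of characters that are trivial on it.

**Step 3. If $A$ is an abelian $S$-scheme, every abelian subscheme $B\subset A_X$ descends.**

Fix a prime $\ell$. By (S4), $B[\ell^n]$ descends to a finite étale subgroup $F_n\subset A[\ell^n]$. For an $S$-scheme $Y$, call an abelian subscheme $C\subset A_Y$ a *solution over $Y$* if $C[\ell^n]=(F_n)_Y$ for all $n$.

By density of torsion and Lemma 2.1, there is at most one solution over any $Y$. Since $B$ is a solution over $X$, it suffices to find a solution over $S$.

Let $Y$ be the normalization of an irreducible component of $S$. Suppose that there is a solution $C$ over some geometric point $\bar y$ of $Y$. Choose a polarization of $A_Y$. By Poincaré reducibility, there is $e\in\operatorname{End}(A_{\bar y})$ with image $C$ that acts on $V_\ell A_{\bar y}$ as a nonzero multiple of the orthogonal projector onto $V_\ell C$, for the Weil pairing.

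The subspace $V_\ell C$ is stable under $\pi_1(Y,\bar y)$, since it comes from the $F_n$. The pairing is equivariant. So $T_\ell e$ commutes with $\pi_1(Y,\bar y)$. In particular $e$ is defined over the residue field of the point underlying $\bar y$. By Grothendieck's theorem, $e$ extends to an endomorphism of $A_Y$. Its image is an abelian subscheme by Lemma 2.2. It is a solution over $Y$, because it is one at $\bar y$.

There is a solution at $f(\bar x)$, and $S$ is connected. Passing from component to component, we obtain a solution over the whole normalization $\widetilde S$ of $S$.

It remains to descend it. The Hilbert functor $\operatorname{Hilb}_{A/S}$ is an algebraic space, separated and locally of finite type over $S$ [Ar, §6]. Let $Z$ be the schematic image of the morphism $\widetilde S\to\operatorname{Hilb}_{A/S}$ defined by our solution. Since $\widetilde S$ is reduced and finite surjective over $S$, the same is true of $Z$, and $\widetilde S\to Z$ is surjective.

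The universal family $C\subset A_Z$ is flat, and its geometric fibres are solutions. So $C$ is smooth over $Z$, and $C\times_ZC$ is reduced. Hence $C$ contains the zero section and is stable under subtraction, since this holds on geometric points. Thus $C$ is a solution over $Z$.

By uniqueness of solutions over $Z\times_SZ$, the two projections $Z\times_SZ\to Z\subset\operatorname{Hilb}_{A/S}$ coincide. So $Z\to S$ is a finite monomorphism, hence a closed immersion. It is surjective and $S$ is reduced, so $Z=S$.

**Step 4. If $G$ is a semi-abelian $S$-scheme, every closed semi-abelian subgroup scheme $G_1\subset G_X$ descends.**

By Step 2, the toric part of $G_1$ descends. Dividing by it, we may assume that $G_1$ is an abelian scheme.

Let $T$ and $A$ be the toric and abelian parts of $G$. By Lemma 2.2 and Step 3, $\pi(G_1)$ descends to an abelian subscheme of $A$. Replacing $G$ by the preimage of that subscheme, we may assume $\pi(G_1)=A_X$.

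The kernel of $G_1\to A_X$ is proper and affine, so this map is an isogeny, say of degree $n$. Hence there is $h\colon A_X\to G_X$ with image $G_1$ and $\pi h=n$. So the pullback of the extension $G$ along $n\colon A\to A$ splits over $X$. Equivalently, $nc_G\colon T^\vee\to A^\vee$ vanishes over $X$.

By Step 1, $nc_G=0$. So there is $h'\colon A\to G$ with $\pi h'=n$. The difference $h'_X-h$ is a homomorphism from an abelian scheme to a torus, hence zero. Therefore the image $h'(A)$, given by Lemma 2.2, descends $G_1$.

**Step 5. Conclusion.**

Let $P\subset f^*N$ with $N=[u\colon L\to G]$. Steps 2 and 4 descend $L_P$ and $G_P$ to $L'\subset L$ and $G'\subset G$. The quotient $G/G'$ is semi-abelian by Lemma 2.2. The composite $L'\to G\to G/G'$ vanishes over $X$, so it vanishes by Step 1. Thus $[L'\to G']$ descends $P$.

This proves (D), and Theorem A follows from Section 3. ∎

## 5. Normal bases: proof of Theorem B

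Let $S$ be connected, normal and noetherian, with function field $K$.

**Lemma 5.1.** *Over an algebraically closed field, a semi-abelian subvariety $G_1\subset G$ is determined by its toric part $T_1$ and its image $\pi(G_1)$.*

*Proof.* The kernel of $G_1/T_1\to\pi(G_1)$ is proper and affine, so $\dim G_1=\dim T_1+\dim\pi(G_1)$. If $G_2$ has the same two invariants, then so does $G_1+G_2$. Comparing dimensions gives $G_1=G_1+G_2=G_2$. ∎

**Lemma 5.2.** *Let $G$ be a semi-abelian $S$-scheme and $B\subset G_K$ an abelian subvariety. There are $e\in\operatorname{End}_S(G)$ and $n\ge1$ with $e_K(G_K)=B$ and $e_K|_B=n$.*

*Proof.* Let $A$ be the abelian part of $G$. The map $\pi\colon B\to A_K$ has finite kernel. By Poincaré reducibility there is $\rho\colon A_K\to B$ with $\rho\pi|_B=n$ for some $n\geq 1$. Extend the endomorphism $\rho\pi$ of $G_K$ by (S3). ∎

### $(*)$ implies (iii)

Let $B\subset G_K$ be an abelian subvariety. By (S3), extensions of $B$ to abelian schemes over open subsets of $S$ glue. So there is a largest open $U$ over which $B$ extends.

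Suppose $U\ne S$, and let $s$ be a generic point of $S\setminus U$. We extend $B$ over $\mathcal O=\mathcal O_{S,s}$. Such an extension spreads out to a neighbourhood of $s$, which is a contradiction. There are three cases.

* If $s$ has residue characteristic $0$, take the image of the endomorphism $e$ of Lemma 5.2, using Lemma 2.2 over $\mathcal O$.
* If $\mathcal O$ is a discrete valuation ring, note that $B$ is isogenous to a subvariety of an abelian variety with good reduction. Apply the Néron–Ogg–Shafarevich criterion [BLR, 7.4, Theorem 5].
* Otherwise $\mathcal O$ is regular of dimension $\ge2$ and mixed characteristic $(0,p)$, with $p\notin\mathfrak m^p$. For such a ring, every abelian scheme over the punctured spectrum extends, by Vasiu–Zink [VZ, Corollary 4]. The punctured spectrum maps into $U$, so this applies.

### (i) implies (ii)

The morphism $\operatorname{Spec}K\to S$ is flat. It is surjective on fundamental groups because $S$ is normal.

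### (ii) implies (iii)

Let $\iota\colon B\hookrightarrow G_K$ be an abelian subvariety, and take $e,n$ as in Lemma 5.2. By (S1) the left adjoint exists. Let $\eta\colon B\to R_K$ be its unit at $B$, and write $\iota=a_K\eta$ with $a\colon R\to G$.

Since $(n-e_K)\iota=0$, the universal property gives $na=ea$. Multiplication by $n$ is an epimorphism on $G_R$. Hence $a_K=\iota b$ for some $b\colon R_K\to B$, and $b\eta=\mathrm{id}$.

By (S3), $\eta b$ comes from an endomorphism of $R$. It satisfies $(\eta b)\eta=\eta$, so it is the identity by the universal property. Thus $R_K\simeq B$, and $R$ is an abelian scheme.

### (iii) implies (i)

We first check that the hypotheses survive the reduction in Remark 3.3. Let $g\colon S'\to S$ be connected finite étale, with function field $K'$, and let $f=gf'$.

Every nonzero element of a local ring of $S'$ divides a nonzero element of the corresponding local ring of $S$. So $f'$ is torsion-free if $f$ is.

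Let $G$ be semi-abelian over $S'$ and $B\subset G_{K'}$ an abelian subvariety. By (iii), $\operatorname{Res}_{K'/K}B\subset(g_*G)_K$ extends to an abelian $S$-scheme $\mathcal B$. Now $B$ is a direct factor of $\mathcal B_{K'}$. The corresponding idempotent extends over $S'$ by (S3), and its image is an abelian scheme extending $B$. So $S'$ satisfies (iii).

We may therefore assume that $f$ is torsion-free and $H_f=\pi_1(S)$. Torsion-freeness has the following consequence.

**Density.** If $Y$ is flat over $X$, then the only closed subscheme of $Y$ containing $Y_K$ is $Y$.

In particular $X_K\neq\emptyset$. Choose the geometric point $\bar x$ in $X_K$, and let $K_s$ be the separable closure of $K$ in its field. Lemma 2.3 applies, so it remains to prove (F).

Let $\varphi\colon M\to f^*N$ be a morphism, where $N=[u\colon L\to G]$ has toric part $T$ and abelian part $A$.

**Step 1. There is a sub-1-motive $P\subset N_K$ such that $\varphi_{\bar y}$ has image $P_{\bar y}$ for every geometric point $\bar y$ of $X_K$.**

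The Galois group of $K$ acts on $\operatorname{End}(A_{K_s})$ through a finite quotient. For $\ell\ne\operatorname{char}K$, this ring embeds equivariantly in the endomorphism ring of the $\ell$-adic Tate module. So the action is unramified over each $S[1/\ell]$, hence over $S$.

By (S3), we can thus choose a connected finite étale Galois cover $S'\to S$, with group $\Gamma$, such that $L$ and $T$ split over $S'$ and $\operatorname{End}(A_{S'})=\operatorname{End}(A_{K_s})$. The scheme $X'=X\times_SS'$ is connected by (S4). Consider the sets
$$
\begin{aligned}
I_L&=\{l\in L(S') : l_{X'}\text{ is a section of the image of }\varphi_L\},\\
I_T&=\{\chi\in T^\vee(S') : \chi\circ\varphi_T\text{ is trivial over }X'\},\\
I_A&=\{e\in\operatorname{End}(A_{S'}) : e\circ\varphi_A=0\text{ over }X'\}.
\end{aligned}
$$
They are $\Gamma$-stable, because $\varphi$ is defined over $X$. By rigidity, each defining condition can be tested at any single geometric point of $X'$.

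Let $\bar y$ be a geometric point of $X'_K$, and let $[L_1\to G_1]$ be the image of $\varphi_{\bar y}$. Then $L_1=I_L$. The toric part of $G_1$ has annihilator $I_T$. The abelian subvariety $\pi(G_1)$ has annihilator $I_A$ in $\operatorname{End}(A_{\bar y})=\operatorname{End}(A_{S'})$.

An abelian subvariety is determined by its annihilator, by Poincaré reducibility. So by Lemma 5.1, the three sets determine $[L_1\to G_1]$.

Take $\bar y$ above $\bar x$. Then $G_1$ is defined over $K_s$, since it is the closure of its torsion points of order prime to the characteristic (see [Li, Theorem 2.3.12]). The three sets are $\Gamma$-stable, so $[L_1\to G_1]$ is Galois stable. It descends to a sub-1-motive $P\subset N_K$.

For any other $\bar y$, both $P_{\bar y}$ and the image of $\varphi_{\bar y}$ are described by the same three sets. So they are equal, as claimed.

By Lemma 2.1, the restriction of $\varphi$ to $X_K$ factors through a morphism $\psi^0\colon M_{X_K}\to P_{X_K}$.

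**Step 2. The inclusion $P\subset N_K$ extends to a morphism $i\colon N'\to N$ in $\mathsf M_1(S)$.**

Extend $L_P$ and $T_P$ to $L'\subset L$ and $T'\subset T$. By (iii), the abelian subvariety $G_P/T_P\subset(G/T')_K$ extends to an abelian scheme $A'$. By (S3), its inclusion extends to a homomorphism $j\colon A'\to G/T'$.

Put $i_A=\pi j\colon A'\to A$. This map has finite kernel over $K$. So there are $\rho\colon A\to A'$ and $n\ge1$ with
$$\rho\, i_A=n. \tag{5.1}$$
Hence $j$ is quasi-finite and proper, so finite.

Put $G'=G\times_{G/T'}A'$. It is an extension of $A'$ by $T'$, with generic fibre $G_P$. The projection $i_G\colon G'\to G$ is finite, though it need not be a closed immersion.

The finite morphism $L'\times_GG'\to L'$ has a section over $L'_K$, given by $u_P$. The connected components of $L'$ are normal and dominate $S$, so this section extends to $L'$. We get a morphism $L'\to G'$, which is a homomorphism because it is one over $K$. This defines $N'=[L'\to G']$ and $i$.

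**Step 3. The morphism $\psi^0$ extends to $\psi\colon M\to f^*N'$.**

The maps $\varphi_L$ and $\varphi_T$ factor through $L'_X$ and $T'_X$, because they do so at $\bar x$. This defines $\psi_L$ and $\psi_T$.

By (5.1), $\rho\varphi_A=n\psi^0_A$ over $X_K$. The scheme $A_M[n]$ is flat over $X$. So by density, $\rho\varphi_A$ kills $A_M[n]$ over all of $X$. Thus $\rho\varphi_A=n\psi_A$ for a unique $\psi_A\colon A_M\to A'_X$, and $\psi_A$ extends $\psi_A^0$.

The pair $(\psi_T,\psi_A)$ satisfies (2.1) over $X_K$, hence over $X$ by density. So it defines a homomorphism $\psi_G\colon G_M\to G'_X$ extending $\psi^0_G$. The identities $\psi_Gu_M=u_{N'}\psi_L$ and $f^*(i)\psi=\varphi$ also follow by density.

Finally, $\psi$ is onto by Step 1. This proves (F), and Theorem B. ∎

## 6. Characteristic $p$: proof of Theorem C(2)

A primary morphism is flat, and it pulls connected finite étale covers back to connected schemes. So if $S$ is regular of dimension $\le1$, Theorem B gives the result.

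Assume now that $S$ is not regular of dimension $\le1$. Let $f\colon X=\mathbb P^1_S\to S$. We construct an abelian $X$-scheme that has no Chow image. By (S1), this shows that neither adjoint exists.

The construction uses quotients by moving copies of $\alpha_p$, as in [MB]. It also uses a homomorphism with non-flat kernel, in the spirit of Serre's example [BLR, 7.5, Example 8] and the Raynaud–Gabber example discussed in [VZ].

### The data

There is a point $s$ such that $\mathcal O=\mathcal O_{S,s}$ is neither a field nor a discrete valuation ring. Its maximal ideal $\mathfrak m$ is then not a free module. Choose minimal generators $c_1,\dots,c_m$ of $\mathfrak m$ and a relation
$$\sum_i c_iw_i=0,\qquad 0\ne w=(w_1,\dots,w_m)\in\mathcal O^m .$$
By minimality,
$$\text{every linear relation among the }c_i\text{ has all its coefficients in }\mathfrak m. \tag{6.1}$$

We globalize these data. Choose a section $h$ of a power of the ample sheaf whose nonvanishing locus is an affine neighbourhood of $s$, small enough that the $c_i$ and $w_i$ are defined there and satisfy the relation. Multiply them by a large power of $h$. We obtain:

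* an invertible sheaf $\mathcal L$ on $S$, generated by global sections $\sigma=(\sigma_1,\dots,\sigma_r)$;
* global sections $c_i,w_i$ of $\mathcal L$ with $\sum c_iw_i=0$, which give the original elements in a trivialization of $\mathcal L$ at $s$.

Let $E$ be a supersingular elliptic curve over $\mathbb F_p$, and identify its Frobenius kernel with $\alpha_p$. For an $\mathbb F_p$-scheme $Y$ and a subbundle $\mathcal V\subset\mathcal O_Y^d$, let
$$\alpha(\mathcal V)\subset\alpha_{p,Y}^d\subset E_Y^d$$
be the Frobenius kernel of the vector group $\mathcal V$. It is finite locally free over $Y$.

Put $n=2r+m$, and let $(a:b)$ be homogeneous coordinates on $X$. The section
$$(a^2\sigma,\ b^2\sigma,\ ab\,w)$$
of $(f^*\mathcal L)(2)^{\oplus n}$ vanishes nowhere. It defines a line subbundle $\mathcal Z\subset\mathcal O_X^n$. Let
$$q\colon E_X^n\longrightarrow M:=E^n_X/\alpha(\mathcal Z)$$
be the quotient isogeny.

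Suppose that $M$ has a Chow image, that is, a universal morphism $\eta\colon M\to f^*R$ with $R\in\mathsf M_1(S)$.

### The Chow image is a quotient of $E^n_S$ by a finite flat group

Let $\theta\colon E^n_S\to R$ be the restriction of $\eta q$ to a section of $f$. By rigidity, $\eta q=f^*\theta$.

Since $p$ kills $\alpha(\mathcal Z)$, there is $q'\colon M\to E_X^n$ with $q'q=p$ and $qq'=p$. Write $q'=f^*(\mu)\eta$ with $\mu\colon R\to E^n_S$. Then $\mu\theta=p$. Also
$$f^*(\theta\mu)\eta=\eta qq'=p\eta,$$
so $\theta\mu=p$ by the universal property.

Thus multiplication by $p$ on $R$ factors through an abelian scheme, which forces $L_R=0$ and $T_R=0$. So $R$ is an abelian scheme and $\theta$ is an isogeny. Its kernel $W$ is finite locally free over $S$, and
$$\alpha(\mathcal Z)\subset W_X. \tag{6.2}$$

### An upper bound for $W$

Write $(x,y,t)$ for the coordinates on $\mathcal O_S^n=\mathcal O_S^r\oplus\mathcal O_S^r\oplus\mathcal O_S^m$. Define
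$$\lambda\colon\mathcal O_S^n\to\mathcal L,\qquad \lambda(x,y,t)=\sum_i c_it_i .$$
Its pullback to $X$ kills $\mathcal Z$. The map $(\lambda,\sigma)\colon\mathcal O_S^n\oplus\mathcal O_S^r\to\mathcal L$ is surjective, so its kernel $\mathcal K$ is a subbundle.

Consider the homomorphism of abelian $S$-schemes
$$\gamma\colon E_S^n\xrightarrow{(\mathrm{id},0)}E_S^{n+r}\longrightarrow E_S^{n+r}/\alpha(\mathcal K).$$
Its kernel is the closed subgroup of $\alpha_{p,S}^n$ defined by $\lambda=0$. So $\gamma_X$ factors through $q$. By the universal property of $\eta$, the map $\gamma$ factors through $\theta$. Hence
$$W\subset\Big\{(x,y,t)\in\alpha_{p,S}^n:\ \sum_i c_it_i=0\Big\}. \tag{6.3}$$

### The contradiction

Work over $\mathcal O$. The coordinate ring $\mathcal O[W]$ is a finite free module. By (6.3) it is generated as an algebra by the coordinates $x,y,t$, and $\sum c_it_i=0$ holds in it.

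Expand the $t_i$ in a basis of $\mathcal O[W]$. Each basis coefficient gives a relation among the $c_i$, so (6.1) gives $t_i\in\mathfrak m\,\mathcal O[W]$ for all $i$. By Nakayama's lemma, the coordinates $x,y$ alone generate $\mathcal O[W]$. Thus the projection
$$W\to\alpha_p^{2r},\qquad (x,y,t)\mapsto(x,y),$$
is a closed immersion.

Now restrict (6.2) to the sections $(1:0)$, $(0:1)$ and $(1:1)$ of $\mathbb P^1_{\mathcal O}$. The three homomorphisms $\alpha_p\to\alpha_p^n$ given by
$$\xi\mapsto\xi(\sigma,0,0),\qquad \xi\mapsto\xi(0,\sigma,0),\qquad \xi\mapsto\xi(\sigma,\sigma,w)$$
all factor through $W$. Subtracting the first two from the third shows that $\xi\mapsto\xi(0,0,w)$ factors through $W$.

This last homomorphism is nonzero, because $w\neq0$. But it is killed by the projection $W\to\alpha_p^{2r}$, which is a closed immersion. This is a contradiction. So $M$ has no Chow image, and Theorem C is proved. ∎

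The argument tests the universal property only against abelian schemes. So for these bases the Chow image, and dually the Chow trace, also fail to exist as functors on the category of abelian schemes.
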